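\documentclass{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defn}[theo]{Definition}

\def\C{\mathbb C}
\def\E{\mathbb E}
\def\N{\mathbb N}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\ch{\operatorname{ch}}

\begin{document}

\title[$\hat{\mathfrak{sl}_2}(\C)$ and a conditioned Brownian motion: a short proof]{From $\hat{\mathfrak{sl}_2}(\C)$ to a conditioned space-time Brownian motion: a short proof}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tensoring repeatedly by the basic module of $\hat{\mathfrak{sl}_2}(\C)$ produces Markov chains on the dominant weights. M. Defosseux proved that, once rescaled, they converge to a space-time Brownian motion conditioned to stay in the affine Weyl chamber. We give a short proof of this theorem, which also yields convergence in the Skorokhod topology. It rests on the fact that a tensor product multiplicity is at most a weight multiplicity.
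\end{abstract}

\maketitle

\section{Introduction}

In \cite{D1}, M. Defosseux studies the Markov chains on the dominant weights of $\hat{\mathfrak{sl}_2}(\C)$ with transition probabilities
$$q_\omega(\lambda,\beta)=\frac{\ch_\beta(h)}{\ch_\lambda(h)\ch_\omega(h)}\,m_\lambda(\beta),$$
where $m_\lambda(\beta)$ counts the copies of $V(\beta)$ in $V(\lambda)\otimes V(\omega)$. Such chains had been considered by Ph. Biane, Ph. Bougerol and N. O'Connell \cite{BBO} for semi-simple Lie algebras, and by C. Lecouvey, E. Lesigne and M. Peign\'e \cite{LLP} for Kac-Moody algebras. The main theorem of \cite{D1} concerns $\omega=\Lambda_0$ and $h=\frac2n\Lambda_0$. It says that the rescaled chains converge, in the sense of finite dimensional distributions, to a Doob transform of a Brownian motion killed on two lines, one of which moves at unit speed.

The proof in \cite{D1} is by harmonic analysis. It uses a one-parameter family of theta functions, Poisson summation, the behaviour of quotients of these functions up to the boundary, and a Fourier series argument showing that the quotients separate probability measures. In \cite{D2}, a version with a drift is obtained for every affine Lie algebra, by means of two reflection principles, one for the chain and one for the Brownian motion. Other constructions of the limiting process are given in \cite{BD}.

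Here we neither compute the law of the chain nor transform it. We only bound it from above, using the inequality
$$m_\lambda(\beta)\le \dim V(\omega)_{\beta-\lambda}.$$
This inequality shows that the law of the chain is dominated by the law of a random walk, restricted to the chamber and weighted by a function of its endpoint. By Donsker's theorem, the upper limit of the probability of any closed set of paths is then at most its probability for the conditioned Brownian motion. Since all these laws have total mass one, this is already weak convergence. There is no Fourier analysis, no reflection principle, no estimate near the walls and no tightness argument for the chain.

The multiplicity inequality goes back to B. Kostant \cite{Kostant} in the finite dimensional case, and we include its classical proof. Transferring an invariance principle to a Doob transform through its density is also a familiar idea, see \cite{CC,DW}. The closest earlier statement to our Proposition \ref{domination} is an exact change of measure formula in terms of Littelmann paths, given for another choice of $h$ in section 5 of \cite{DH} and related to the construction of \cite{LLP}. There the paths must stay in the chamber between integer times too. Our point is that this constraint, and with it the path model, can be dropped, because the resulting inequality suffices. No result of \cite{D1} or of the later papers is used.

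Section \ref{algebra} collects the textbook facts on $\hat{\mathfrak{sl}_2}(\C)$ that we need. The chain is compared with a random walk in section \ref{chains}. The limiting process is constructed in section \ref{Brownian}, and the theorem is stated and proved in section \ref{convergence}.

\section{The Lie algebra $\hat{\mathfrak{sl}_2}(\C)$ and its characters}\label{algebra}

The facts in this section can be found in chapters 6 and 9--12 of \cite{Kac}. Let $\mathfrak h$ be the Cartan subalgebra, $\alpha_0,\alpha_1$ the simple roots, $e_0,e_1$ the corresponding Chevalley generators, and $\delta=\alpha_0+\alpha_1$. In the basis $\Lambda_0,\alpha_1,\delta$ of $\mathfrak h^*$, the only nonzero entries of the invariant symmetric form are $(\Lambda_0,\delta)=(\delta,\Lambda_0)=1$ and $(\alpha_1,\alpha_1)=2$. All the weights we meet lie in the lattice $P$ of elements
\begin{equation}\label{coordinates}
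\lambda=r\Lambda_0+\frac z2\alpha_1+y\delta,\qquad r,z,y\in\Z.
\end{equation}
Thus $r=(\lambda,\delta)$ is the level, $z=(\lambda,\alpha_1)$ and $y=(\lambda,\Lambda_0)$. We write $\bar\lambda=r\Lambda_0+\frac z2\alpha_1$. The set $P_+$ of dominant weights is given by $0\le z\le r$.

\medskip
\paragraph{\bf Modules} For $\lambda\in P_+$, let $V(\lambda)$ be the irreducible module with highest weight $\lambda$. Its vectors killed by both $e_0$ and $e_1$ form the line $V(\lambda)_\lambda$. For $\lambda,\omega\in P_+$, the module $V(\lambda)\otimes V(\omega)$ is a direct sum of modules $V(\beta)$, $\beta\in P_+$, with finite multiplicities $m_\lambda(\beta)$. The basic module $V(\Lambda_0)$ has weights
\begin{equation}\label{basic}
\Lambda_0+k\alpha_1-(k^2+j)\delta,\qquad k\in\Z,\ j\in\N,
\end{equation}
with a multiplicity that depends only on $j$ (the number of partitions of $j$).

\medskip
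\paragraph{\bf Characters} The series
$$\ch_\lambda(h)=\sum_{\mu\in P}\dim V(\lambda)_\mu\, e^{(\mu,h)}$$
converges at $h=s\alpha_1+\varepsilon\Lambda_0$ for all $s\in\R$ and $\varepsilon>0$. For $\lambda\in P_+$ written as in (\ref{coordinates}), the Weyl--Kac formula at this point reads
\begin{equation}\label{WK}
e^{-\varepsilon y}\ch_\lambda(s\alpha_1+\varepsilon\Lambda_0)\,N_{1,2}(s,\varepsilon)=N_{z+1,r+2}(s,\varepsilon),
\end{equation}
where\footnote{In formulas (1) and (2) of \cite{D1} the denominator is printed with $b=4$ in place of $b=2$. This has no effect on the statement of the theorem.}
$$N_{a,b}(s,\varepsilon)=\sum_{k\in\Z}\sinh\big(s(a+2kb)\big)\,e^{-\varepsilon(ka+k^2b)}.$$

\section{Random walks and Markov chains on the weights}\label{chains}

In this section we fix $\omega\in P_+$ and $h=\varepsilon\Lambda_0$ with $\varepsilon>0$. Put
$$\mu_\omega(\beta)=\frac{\dim V(\omega)_\beta\,e^{(\beta,h)}}{\ch_\omega(h)}\quad(\beta\in P),\qquad \psi(\lambda)=e^{-(\lambda,h)}\ch_\lambda(h)\quad(\lambda\in P_+).$$
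Then $\mu_\omega$ is a probability measure on $P$, and $\psi>0$. The kernel $q_\omega$ of the introduction is Markovian on $P_+$, because $\ch_\lambda(h)\ch_\omega(h)=\sum_\beta m_\lambda(\beta)\ch_\beta(h)$.

\begin{lem}\label{Kostant}
For $\lambda,\beta\in P_+$, one has $m_\lambda(\beta)\le\dim V(\omega)_{\beta-\lambda}$.
\end{lem}

\begin{proof}
Let $H$ be the space of vectors of weight $\beta$ in $V(\lambda)\otimes V(\omega)$ that are killed by $e_0$ and $e_1$. Its dimension is $m_\lambda(\beta)$. Write $v\in H$ as a finite sum $\sum_\nu v_\nu$ with $v_\nu\in V(\lambda)_\nu\otimes V(\omega)_{\beta-\nu}$. It is enough to show that $v\mapsto v_\lambda$ is injective.

If $v\neq0$, choose $\nu$ with $v_\nu\ne0$ and $v_{\nu+\alpha_0}=v_{\nu+\alpha_1}=0$. The component of $e_iv$ in $V(\lambda)_{\nu+\alpha_i}\otimes V(\omega)$ is then $(e_i\otimes1)v_\nu$. So $v_\nu$ is killed by $e_0\otimes 1$ and $e_1\otimes1$, which forces $\nu=\lambda$.
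\end{proof}

\begin{prop}\label{domination}
Let $(\Lambda(k))_{k\ge0}$ be a Markov chain with kernel $q_\omega$ and let $(Y(k))_{k\ge0}$ be a random walk with step law $\mu_\omega$, both started at the same dominant weight. For every $N\in\N$ and every $A\subset P_+^{N+1}$,
$$\P\big((\Lambda(0),\dots,\Lambda(N))\in A\big)\le\E\Big(\frac{\psi(Y(N))}{\psi(Y(0))}\,;\ (Y(0),\dots,Y(N))\in A\Big).$$
\end{prop}

\begin{proof}
For $\lambda,\beta\in P_+$, Lemma \ref{Kostant} gives
$$q_\omega(\lambda,\beta)=\frac{\psi(\beta)}{\psi(\lambda)}\,\frac{m_\lambda(\beta)\,e^{(\beta-\lambda,h)}}{\ch_\omega(h)}\le\frac{\psi(\beta)}{\psi(\lambda)}\,\mu_\omega(\beta-\lambda).$$
Multiply these inequalities along a path, so that the quotients telescope, and sum over the paths in $A$.
\end{proof}

\section{The conditioned space-time Brownian motion}\label{Brownian}

\paragraph{\bf A space-time harmonic function} The Doob transform of \cite{D1} is built from the following function.

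\begin{defn}
For $z\in\R$ and $r>0$, set
$$\phi_0(z,r)=\sum_{k\in\Z}(z+2kr)\,e^{-2(kz+k^2r)}.$$
\end{defn}

The series and all its derivatives converge locally uniformly. Its $k$-th term is the derivative of $e^{\theta z-\theta^2r/2}$ in $\theta$ at $\theta=-2k$. As in \cite{D1}, this observation and the substitutions $k\mapsto-k$ and $k\mapsto-1-k$ give
\begin{equation}\label{harmonic}
\Big(\frac12\partial_z^2+\partial_r\Big)\phi_0=0,\qquad \phi_0(0,r)=\phi_0(r,r)=0.
\end{equation}
For an integer $n\ge1$, let $\psi_n$ denote the function $\psi$ attached to $h=\frac2n\Lambda_0$.

\begin{lem}\label{character}
There is a constant $c_n>0$ such that, for every $\lambda\in P_+$ written as in (\ref{coordinates}),
$$\phi_0\Big(\frac{z+1}n,\frac{r+2}n\Big)=c_n\,\psi_n(\lambda).$$
\end{lem}

\begin{proof}
Take $\varepsilon=\frac2n$ in (\ref{WK}), divide by $ns$ and let $s\to0$. This gives the identity with $c_n=\phi_0(\frac1n,\frac2n)$. For $z=0$ and $r\to\infty$ the left-hand side tends to $\frac1n$, so $c_n>0$.
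\end{proof}

\paragraph{\bf The conditioned process} Fix real numbers $0<x<u$. Let $(X_t)_{t\ge0}$ be the coordinate process on $C(\R_+)$, with natural filtration $(\mathcal F_t)_{t\ge 0}$. Let $\E_x$ be the expectation under which $X$ is a standard Brownian motion started at $x$. Put
$$T_u=\inf\{t\ge0: X_t\in\{0,u+t\}\},\qquad M_t=\phi_0(X_t,u+t)\,1_{\{T_u>t\}}.$$

\begin{prop}\label{martingale}
The function $\phi_0$ is nonnegative on $\{0\le z\le r,\ r>0\}$, the process $M$ is a nonnegative martingale, and $\phi_0(x,u)>0$.
\end{prop}

\begin{proof}
By Lemma \ref{character}, $\phi_0$ is positive at every rational point with $0<z<r$. The first claim follows by continuity. By (\ref{harmonic}) we have $M_t=\phi_0(X_{t\wedge T_u},u+t\wedge T_u)$, and It\^o's formula shows that this is a local martingale. It is bounded on bounded time intervals, hence a martingale.

Finally, choose $t>0$ and $z$ such that $z$ and $u+t$ are rational and $0<z<u+t$. If $X$ stays close enough to the segment from $x$ to $z$ during $[0,t]$, then $M_t>0$. This event has positive probability, so $\phi_0(x,u)=\E_x(M_t)>0$.
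\end{proof}

The law of the conditioned process is the probability measure $\Q_{x,u}$ on $C(\R_+)$ determined by
$$\Q_{x,u}(A)=\frac{\E_x(M_t1_A)}{\phi_0(x,u)},\qquad A\in\mathcal F_t,\ t\ge0.$$

\section{Convergence of the Markov chains on the dominant weights}\label{convergence}

From now on $\omega=\Lambda_0$. For $n\ge1$, let $\Lambda^n$ and $Y^n$ be the chain and the walk of section \ref{chains} for $h=\frac2n\Lambda_0$, both started at $[nu]\Lambda_0+\frac12[nx]\alpha_1$. Each step raises the level by one, so both have level $[nu]+k$ at time $k$. Put
$$Z^n_t=\frac1n\big(\Lambda^n([nt]),\alpha_1\big),\qquad S^n_t=\frac1n\big(Y^n([nt]),\alpha_1\big).$$
For $\tau>0$, let $\mathbb D_\tau$ be the space of real c\`adl\`ag paths on $[0,\tau]$ with the Skorokhod topology. We use two classical theorems.

\smallskip
\emph{Donsker's theorem for triangular arrays} (\cite{Prokhorov}, or Theorem VIII.3.33 of \cite{JS}). Suppose that for each $n$ the variables $\eta^n_1,\eta^n_2,\dots$ are i.i.d.\ and centred, that $\E((\eta^n_1)^2)\to1$, and that $\E((\eta^n_1)^4)$ is bounded. Then $n^{-1/2}\sum_{j\le nt}\eta_j^n$ converges in law in $\mathbb D_\tau$ to a standard Brownian motion.

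\smallskip
\emph{The portmanteau theorem} (section 2 of \cite{Billingsley}). Probability measures $\nu_n$ on a metric space converge weakly to a probability measure $\nu$ if and only if $\limsup\nu_n(F)\le\nu(F)$ for every closed set $F$. In that case $\limsup\int g\,d\nu_n\le\int g\,d\nu$ for every bounded upper semicontinuous function $g$.

\begin{lem}\label{Donsker}
The sequence $S^n$ converges in law in $\mathbb D_\tau$ to a standard Brownian motion started at $x$.
\end{lem}

\begin{proof}
By (\ref{basic}), a step of $(Y^n,\alpha_1)$ equals $2k$ with probability proportional to $e^{-2k^2/n}$. Divided by $\sqrt n$, it therefore takes the value $v\in\frac2{\sqrt n}\Z$ with probability proportional to $e^{-v^2/2}$. This law is symmetric, and its second and fourth moments are quotients of Riemann sums which tend to $1$ and $3$. Donsker's theorem applies, and $S^n_0\to x$.
\end{proof}

\paragraph{\bf The main theorem} We can now prove the theorem of \cite{D1}, in functional form.

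\begin{theo}
As $n\to\infty$, the process $(\frac1n\bar\Lambda^n([nt]),t\ge0)$ converges in law to the process $((u+t)\Lambda_0+\frac{X_t}2\alpha_1,t\ge0)$ under $\Q_{x,u}$. The convergence holds for the Skorokhod topology, and in particular for the finite dimensional distributions.
\end{theo}

\begin{proof}
The $\Lambda_0$-coordinate $\frac1n([nu]+[nt])$ converges uniformly to $u+t$, and the limiting process is continuous. So it suffices to fix $\tau>0$ and to show that $Z^n$ converges in law in $\mathbb D_\tau$ to $X$ under $\Q_{x,u}$. Put
$$K=\{w\in\mathbb D_\tau: 0\le w(t)\le u+t\text{ for all }t\le\tau\},\qquad G(w)=\frac{\phi_0(w(\tau),u+\tau)}{\phi_0(x,u)}.$$
The set $K$ is closed. The function $G$ is continuous on $\mathbb D_\tau$, and it is bounded and nonnegative on $K$. Hence, for a closed set $F\subset\mathbb D_\tau$, the function $g=G\,1_{F\cap K}$ is bounded and upper semicontinuous.

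A Brownian motion that hits a line almost surely crosses it at once. So $\{X\in K\}$ and $\{T_u\ge\tau\}$ differ by a null set. Since $G(X)=0$ on $\{T_u=\tau\}$, we obtain
\begin{equation}\label{limit}
\E_x(g(X))=\Q_{x,u}(X\in F).
\end{equation}

Let $N=[n\tau]$. On the event that $Y^n(0),\dots,Y^n(N)$ are all dominant, we have $S^n\in K$ and, by Lemma \ref{character},
$$\frac{\psi_n(Y^n(N))}{\psi_n(Y^n(0))}=\frac{\phi_0\big(S^n_\tau+\frac1n,\frac{[nu]+N+2}n\big)}{\phi_0\big(\frac{[nx]+1}n,\frac{[nu]+2}n\big)}\le G(S^n)+\varepsilon_n.$$
Here $\varepsilon_n\ge0$ is deterministic and tends to $0$, because $\phi_0$ is uniformly continuous on compact sets and $\phi_0(x,u)>0$. Apply Proposition \ref{domination} to the set of sequences of dominant weights, of levels $[nu],\dots,[nu]+N$, whose rescaled path lies in $F$. It gives
$$\P(Z^n\in F)\le\E(g(S^n))+\varepsilon_n.$$
By Lemma \ref{Donsker}, the upper semicontinuity of $g$ and (\ref{limit}),
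$$\limsup_{n\to\infty}\P(Z^n\in F)\le\E_x(g(X))=\Q_{x,u}(X\in F).$$
This holds for every closed set $F$, and $\Q_{x,u}$ is a probability measure by Proposition \ref{martingale}. The portmanteau theorem concludes the proof.
\end{proof}

\end{document}
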